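\documentclass[preprint,prd,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gu}{\Gamma_{\uparrow}}
\newcommand{\Gd}{\Gamma_{\downarrow}}

\begin{document}
\title{Ultimate precision of acceleration estimation for detectors on stationary worldlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how precisely a weakly coupled Unruh-DeWitt detector of gap $\Omega$ can estimate its acceleration $a$, when both the stationary worldline and the quantum strategy may be chosen freely. We show that the response on every such worldline, the helices included, is generated by a probability distribution of variance $a^2/6$. From this we prove that the quantum Fisher information (QFI) of any adaptive, ancilla-assisted strategy with coupling $\lambda$ and duration $T$ is less than $(3+2\sqrt3)\lambda^2T/(64\pi\Omega)$, and that the QFI of the equilibrated detector is less than $(3+2\sqrt3)/(32\Omega^2)$. Both bounds hold at all accelerations and both constants are sharp: they are approached by slow circular motion of angular frequency $2(\sqrt3-1)\Omega$. At large accelerations the optimal QFI per unit time decreases with torsion and increases with hypertorsion, so that linear motion is best, while the equilibrium QFI has the opposite ordering. At small accelerations and fixed shape, the optimal QFI per unit time is $\lambda^2a^2/(18\pi^3\Omega^3)$ to leading order on every worldline. We also rank the worldlines for estimating the weight parameter of the initial state in both regimes.
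\end{abstract}

\maketitle

\section{Introduction}

Quantum metrology asks how well a parameter can be inferred from measurements on a quantum probe~\cite{Giovannetti}. The answer is governed by the quantum Fisher information (QFI), whose inverse bounds the variance of every unbiased estimator~\cite{Braunstein}. In relativistic physics a natural parameter is the proper acceleration $a$, which the Unruh effect imprints on a probe coupled to the vacuum~\cite{Unruh,DeWitt}. Its estimation has been studied with field modes~\cite{Aspachs} and with Unruh-DeWitt detectors in linear~\cite{Tian} and ultrarelativistic circular motion~\cite{Zhao}.

The magnitude $a$ does not fix the motion. Accelerated stationary worldlines form five families: linear, catenary, cusped, circular and helical~\cite{Letaw}. Their spectra have been compared numerically~\cite{Good} and, for several families, in asymptotic regimes~\cite{Abdolrahimi,Biermann,Parry}. Wang, Zhang and Yu~\cite{WZY} compared the QFI of a freely evolving detector on the first four families. Using approximations and numerical examples, they found that circular motion is best for estimating small accelerations, and also large ones at late times, and that it gives the highest peak of the asymptotic QFI. Their analysis omits the Lamb shift and gives no upper bound over worldlines or strategies.

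Subsequent work has treated several parameters at once~\cite{Chang,Bachain} and has optimized repeated measurements on a linearly accelerated atom at fixed total time~\cite{Jin}. It is also known that fast rotation can produce an appreciable excitation rate and Lamb shift at small acceleration~\cite{ZhouHuYu,Peng}. For a \emph{given} Markovian environment, Sekatski and Perarnau-Llobet~\cite{Sekatski} bounded the QFI of all adaptive strategies, and showed that the Lamb shift turns the exponential loss of precision at low temperature into a power law. These results do not say which motion provides the best environment, or how good the best one is.

In this paper we answer three questions. (1) What is the largest QFI for $a$ that any strategy can obtain on any stationary worldline? (2) How are the worldlines ordered at large and small accelerations when time is counted as a resource? (3) How are they ordered for estimating the initial state? The main result is the pair of sharp bounds in Eq.~(\ref{main}). It rests on an exact probabilistic representation of the detector response, Eq.~(\ref{rep}), which to our knowledge is also new.

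Section~\ref{sec2} reviews the detector model and evaluates the optimal QFI per unit time on a given worldline. Section~\ref{sec3} derives the representation and applies it to the acceleration and weight parameters. We conclude in Sec.~\ref{sec4}. We set $\hbar=c=1$ and write $x_+=\max(x,0)$. All decimals below are roundings of closed-form constants.

\section{The detector model and its quantum Fisher information}
\label{sec2}

\subsection{The detector model}

Consider a detector with levels $|0\rangle,|1\rangle$ and ladder operators $\sigma^\pm$, coupled through $\lambda(\sigma^++\sigma^-)\phi[x(\tau)]$ to a massless scalar field in the vacuum of $(3+1)$-dimensional Minkowski spacetime. The gap $\Omega>0$ includes the Lamb shift of an inertial detector. As in Ref.~\cite{WZY}, we work in the weak-coupling limit and absorb $\lambda^2$ into the time, so that $\tau=\lambda^2T$ for a proper duration $T$. In the frame rotating at frequency $\Omega$, the master equation is~\cite{Benatti}
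\begin{equation}\label{master}
\partial_\tau\rho=-i[\delta\,\sigma^+\sigma^-,\rho]+\Gd\mathcal D[\sigma^-]\rho+\Gu\mathcal D[\sigma^+]\rho\;,
\end{equation}
where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$.

Let $I(s)$ be the squared timelike interval between two points of the worldline separated by proper time $s$. Subtracting the inertial part from the Wightman function $-1/[4\pi^2I(s-i\epsilon)]$ gives~\cite{Audretsch,Parry}
\begin{equation}\label{rates}
\Gu+i\delta=\frac1{2\pi^2}\int_0^\infty ds\,e^{i\Omega s}\Big[\frac1{s^2}-\frac1{I(s)}\Big]\;,\qquad
\Gd=\Gu+\Gamma_0\;,\qquad \Gamma_0=\frac{\Omega}{2\pi}\;.
\end{equation}
We keep the noninertial Lamb shift $\delta$, which is of the same order in $\lambda$ as the rates.

A stationary worldline is specified by its acceleration $a>0$, torsion $b\ge0$ and hypertorsion $\nu\ge0$. Following Ref.~\cite{WZY}, we estimate $a$ at a fixed, known shape $(\bar b,\bar\nu)=(b/a,\nu/a)$. With derivatives understood in this sense, we define
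\begin{equation}
g=\partial_a\Gu=\partial_a\Gd\;,\qquad d=\partial_a\delta\;,\qquad \Sigma=\Gu+\Gd\;.
\end{equation}
We show in Sec.~\ref{sec3} that $\Gu$, $g$ and $d$ are strictly positive.

\subsection{Quantum Fisher information with and without control}

The QFI is $F_Q(\xi)={\rm tr}(\rho L_\xi^2)$, where $\partial_\xi\rho=\frac12\{L_\xi,\rho\}$. Without control, every initial state relaxes to a diagonal state with excited population $\Gu/\Sigma$, so that
\begin{equation}\label{Fasy}
F_Q^{\rm asy}(a)=\frac{g^2\Gamma_0^2}{\Sigma^2\Gu\Gd}\le\frac{g^2}{\Gu\Gamma_0}\;.
\end{equation}
For a detector prepared in its ground state, the same upper bound holds at all times. Indeed, the population $p=(\Gu/\Sigma)(1-e^{-\Sigma\tau})$ obeys $\partial_\tau\partial_ap=g(1-2p)-\Sigma\,\partial_ap$. Hence $0\le\partial_ap\le g(1-e^{-\Sigma\tau})/\Sigma$, and
\begin{equation}\label{Fground}
F_Q(a)=\frac{(\partial_ap)^2}{p(1-p)}\le\frac{g^2}{\Gu\Gd}\le\frac{g^2}{\Gu\Gamma_0}\;.
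\end{equation}
At late times this QFI equals $F_Q^{\rm asy}[1+4(\Gu/\Gamma_0)\Sigma\tau e^{-\Sigma\tau}+O(e^{-\Sigma\tau})]$. The maximum at finite time, seen in Ref.~\cite{WZY} for large $a$, therefore exists for every $a$.

A general \emph{strategy} interleaves Eq.~(\ref{master}) with arbitrary operations on the detector and on comoving noiseless ancillas. The limit $\lambda\to0$ is taken first, so these operations do not alter Eq.~(\ref{master}). We use the following known bound~\cite{Demkowicz,ZZPJ,Sekatski}, in which a dot denotes $\partial_a$. If a Hamiltonian $H$ and jump operators $L_j$ generate the evolution and satisfy $\dot H+\frac i2\sum_j(L_j^\dagger\dot L_j-\dot L_j^\dagger L_j)=0$, then every strategy has $F_Q\le4\tau\|\sum_j\dot L_j^\dagger\dot L_j\|$.

Add to $H$ a scalar with derivative $-y$, and give the two jump operators phases with derivatives $(d-y)/\Gd$ and $-y/\Gu$. The condition then holds for every real $y$, and
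\begin{equation}\label{J}
F_Q(a)\le J\tau\;,\qquad J=\min_y\max\Big\{\frac{g^2+4(d-y)^2}{\Gd},\frac{g^2+4y^2}{\Gu}\Big\}\;.
\end{equation}
The minimum lies at $y=0$ or at the point of $(0,d)$ where the two entries agree, which gives
\begin{equation}\label{Jclosed}
J=\begin{cases}
g^2/\Gu\;,&4d^2\Gu\le g^2\Gamma_0\;;\\[1mm]
\dfrac{4(g^2+d^2)}{\Sigma+\sqrt{4\Gu\Gd-\Gamma_0^2g^2/d^2}}\;,&\text{otherwise}\;.
\end{cases}
\end{equation}
Writing the maximum in Eq.~(\ref{J}) as one over convex combinations and using the minimax theorem, we also have
\begin{equation}\label{Jdual}
J=\sup_{0<q<1}\Big[g^2\Big(\frac q\Gd+\frac{1-q}\Gu\Big)+\frac{4d^2}{\Gd/q+\Gu/(1-q)}\Big]\;.
\end{equation}

The rate $g^2/\Gu$ is reached by holding the detector in its ground state and counting excitations~\cite{Sekatski}. The full rate $J$ is also attainable, as the general theory of Ref.~\cite{ZhouJiang} leads one to expect. We verify this with an explicit protocol; a related memory-controlled scheme for phase estimation appears in Ref.~\cite{Santos}.

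Take a flag qubit and a pointer with position $q\in(0,1)$, whose wave function $f(q)\ge0$ is smooth and compactly supported. Conditionally on $q$, prepare the detector and flag in $|e_q\rangle=\sqrt q\,|1,1\rangle+\sqrt{1-q}\,|0,0\rangle$. After a time $d\tau$, measure them in the $q$-controlled basis $\{|0,1\rangle,|1,0\rangle,|e_q\rangle,|e_q^\perp\rangle\}$, reset them and repeat. The last outcome has probability $O(d\tau^2)$. The other three multiply the pointer wave function by
\begin{equation}
\sqrt{\Gd q\,d\tau}\;,\qquad\sqrt{\Gu(1-q)\,d\tau}\;,\qquad1-\big[i\delta q+\tfrac12\Gd q+\tfrac12\Gu(1-q)\big]d\tau\;.
\end{equation}
As $d\tau\to0$, the pointer state conditioned on the two jump counts $\mathbf n$ becomes $\sqrt{P(q|\mathbf n)}\,e^{-i\delta\tau q}$. Here $q$ has prior density $f^2$ and, given $q$, the counts are independent Poisson variables with means $\Gd q\tau$ and $\Gu(1-q)\tau$.

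The QFI of the counts and the pointer is thus the classical Fisher information of $P(q,\mathbf n)$ plus $4d^2\tau^2\,\E\,{\rm Var}(q|\mathbf n)$. By the van Trees inequality~\cite{Gill}, the mean posterior variance is at least the inverse of the sum of the prior information and the mean Fisher information about $q$. Therefore
\begin{equation}
F_Q(a)\ge\tau g^2\Big\langle\frac q\Gd+\frac{1-q}\Gu\Big\rangle+\frac{4d^2\tau^2}{4\int f'^2dq+\tau\langle\Gd/q+\Gu/(1-q)\rangle}\;,
\end{equation}
with averages taken over $f^2$. Since the QFI is lower semicontinuous in $(\rho,\partial_a\rho)$, protocols with finite $d\tau$ come arbitrarily close to this lower bound. Letting $\tau\to\infty$ and then concentrating $f$ reproduces Eq.~(\ref{Jdual}). Hence $J$ is exactly the optimal QFI per unit time.

\section{Parameter estimation on stationary worldlines}
\label{sec3}

The worldline is linear if $b=0$, and helical if $b,\nu>0$. For $\nu=0$ it is catenary, cusped or circular according as $0<b<a$, $b=a$ or $b>a$. Define $\alpha,\beta\ge0$ by
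\begin{equation}\label{D}
D(z):=(z^2-a^2)(z^2+\nu^2)+b^2z^2=(z^2-\alpha^2)(z^2+\beta^2)\;.
\end{equation}
Since $D(a)=a^2b^2$, we have $\alpha\le a$, with equality only for linear motion. The known trajectories~\cite{Letaw,WZY} give
\begin{equation}\label{interval}
\frac{I(s)}{s^2}=\frac1{1-r}\Big[\frac{\sinh^2(\alpha s/2)}{(\alpha s/2)^2}-r\,\frac{\sin^2(\beta s/2)}{(\beta s/2)^2}\Big]\;,\qquad r=\frac{a^2-\alpha^2}{a^2+\beta^2}\in[0,1)\;.
\end{equation}
The only exception is the cusp, $\alpha=\beta=0$, where $I=s^2+a^2s^4/12$. In all cases the Laplace transform of $I$ is
\begin{equation}\label{Laplace}
\hat I(z)=\frac2{z^3}+\frac{2a^2(z^2+\nu^2)}{z^3D(z)}\;.
\end{equation}

The reciprocal of Eq.~(\ref{interval}) is a convergent geometric series,
\begin{equation}\label{series}
\frac{s^2}{I(s)}=\sum_{n\ge0}(1-r)r^n\Big[\frac{\alpha s/2}{\sinh(\alpha s/2)}\Big]^{2n+2}\Big[\frac{\sin(\beta s/2)}{\beta s/2}\Big]^{2n}\;.
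\end{equation}
Its first terms are familiar from low-velocity expansions~\cite{Abdolrahimi}. The key observation is that \emph{every factor is a characteristic function}. The function $\sin^2(s/2)/(s/2)^2$ belongs to a variable $T_j$ with triangular density $(1-|x|)_+$ and variance $1/6$. Moreover,
\begin{equation}
\Big[\frac{\alpha s/2}{\sinh(\alpha s/2)}\Big]^2=\prod_{k\ge1}\Big(1+\frac{\alpha^2s^2}{4\pi^2k^2}\Big)^{-2}=\E\,e^{-Vs^2/2}\;,
\end{equation}
where $V$ is a sum of independent exponential variables and $\E V=\alpha^2/6$. This function belongs to a centered Gaussian $A_j$ with random variance $V$. Consequently
\begin{equation}\label{X}
\frac{s^2}{I(s)}=\E\,e^{isX}\;,\qquad X=A_0+\sum_{j=1}^N(A_j+\beta T_j)\;,\qquad\Pr(N=n)=(1-r)r^n\;,
\end{equation}
with all variables independent. On the cusp, $X$ is a centered Gaussian whose variance is exponentially distributed. Expanding Eq.~(\ref{Laplace}) at large $z$ gives
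\begin{equation}\label{moments}
\E X^2=\frac{a^2}6\;,\qquad\E X^4=\frac{a^2(3a^2+2b^2)}{30}\;.
\end{equation}

The bracket in Eq.~(\ref{rates}) is $\E(1-\cos Xs)/s^2$, and at fixed shape the law of $X/a$ does not depend on $a$. Evaluating the elementary integrals over $s$ and differentiating, we obtain
\begin{equation}\label{rep}
\Gu=\frac{M}{2\pi}\;,\qquad g=\frac{G}{2\pi a}\;,\qquad d=\frac1{4\pi^2a}\,\E\Big[X\ln\Big|\frac{\Omega+X}{\Omega-X}\Big|\Big]\;,
\end{equation}
where
\begin{equation}
M=\E(X-\Omega)_+\;,\qquad G=\E[X;X>\Omega]\;.
\end{equation}
Because $X$ is symmetric and unbounded, $\Gu$, $g$ and $d$ are strictly positive.

\subsection{The acceleration parameter at large and small accelerations}

We first order the zero-gap rates $R_0:=\Gu|_{\Omega=0}$. From Eq.~(\ref{Laplace}),
\begin{equation}
\frac{\partial\hat I}{\partial(b^2)}=-2a^2\Big(\frac1z+\frac{\nu^2}{z^3}\Big)\Big(\frac zD\Big)^2\;,\qquad
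\frac{\partial\hat I}{\partial(\nu^2)}=\frac{2a^2b^2}{z^3}\Big(\frac zD\Big)^2\;.
\end{equation}
The function $z/D$ is the transform of $(\cosh\alpha s-\cos\beta s)/(\alpha^2+\beta^2)$, or of $s^2/2$ on the cusp, and these are positive almost everywhere. By the convolution theorem, $I(s)$ strictly decreases with $b$ for every $s>0$, and strictly increases with $\nu$ if $b>0$. By Eq.~(\ref{rates}), \emph{the same is true of $R_0$}. In particular,
\begin{equation}\label{R0}
R_0\le\frac a{4\pi^2}\;,
\end{equation}
with equality only for linear motion. This proves the cooling at zero gap observed numerically in Ref.~\cite{Good}.

Sums and mixtures of independent symmetric unimodal variables are symmetric unimodal. By Khinchine's theorem~\cite{Dharmadhikari}, we may therefore write $X=\varrho U$, with $U$ uniform on $[-1,1]$ and $\varrho\ge0$ independent of $U$. Averaging over $U$ gives $\E\varrho=8\pi R_0$ and
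\begin{gather}
M=\E\frac{(\varrho-\Omega)_+^2}{4\varrho}\;,\qquad G=\E\frac{(\varrho^2-\Omega^2)_+}{4\varrho}\;,\qquad d=\frac{\E K(\varrho)}{4\pi^2a}\;,\nonumber\\
K(\varrho)=\Omega+\frac{\varrho^2-\Omega^2}{2\varrho}\ln\Big|\frac{\Omega+\varrho}{\Omega-\varrho}\Big|\;.
\end{gather}
The inequalities $x\le{\rm artanh}\,x\le x/(1-x^2)$ on $[0,1)$ imply $0\le K\le2\min(\varrho,\Omega)$. Together with Eq.~(\ref{R0}) and the Cauchy-Schwarz inequality, this yields
\begin{equation}\label{crude}
g\le\frac1{4\pi^2}\;,\qquad d\le\min\Big\{\frac1{\pi^3},\frac{\Omega}{2\pi^2a}\Big\}\;,\qquad
\frac{G^2}M\le\E\Big[\frac{(\varrho+\Omega)^2}{4\varrho};\varrho>\Omega\Big]\;.
\end{equation}

Consider large accelerations. Equation~(\ref{J}) gives $g^2/\Gu\le J\le g^2/\Gu+4d^2/\Gamma_0$. We have $G^2/M\ge M\ge2\pi R_0-\Omega/2$, and Eq.~(\ref{crude}) gives $G^2/M\le2\pi R_0+3\Omega/4$. Since $3/(8\pi)+2/\pi^3<1/5$, it follows that
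\begin{equation}\label{large}
\big|a^2J-R_0\big|\le\frac\Omega5
\end{equation}
on every worldline and at every acceleration. At fixed shape $R_0\propto a$, so that for $a/\Omega\to\infty$
\begin{equation}\label{large2}
J\sim\frac{R_0}{a^2}\;,\qquad F_Q^{\rm asy}(a)\sim\frac{\Omega^2}{16\pi^2a^2R_0^2}\;.
\end{equation}
The ordering of $F_Q^{\rm asy}$ proposed in Ref.~\cite{WZY}, linear $<$ catenary $<$ cusped $<$ circular, therefore holds for all members of these families. It extends to strict monotonicity in $\bar b$ and $\bar\nu$.\footnote{For $\nu=0$ and $\bar b\gg1$, the term $N=1$ in Eq.~(\ref{X}) gives $R_0\sim a/(12\pi\bar b)$. The coefficient of $\bar b^2\Omega^2/a^4$ in $F_Q^{\rm asy}$ is then $9$, which replaces the value $36\pi^2/169$ of Ref.~\cite{WZY}.} When time is counted, however, the ordering is reversed. Linear motion is then asymptotically optimal, with $J\sim1/(4\pi^2a)$, and Eq.~(\ref{large}) makes this statement uniform over all shapes.

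Now let $a/\Omega\to0$ at fixed shape. Since $s^2/I(s)$ is analytic at $s=0$, the variables $X/a$ and $\varrho/a$ have exponentially decaying tails. By Eq.~(\ref{crude}), $\Gu$ and $g^2/\Gu$ are then exponentially small in $\Omega/a$. On the other hand, $K=2\varrho^2/(3\Omega)+2\varrho^4/(15\Omega^3)+O(\varrho^6/\Omega^5)$ uniformly in $\varrho$, with $\E\varrho^2=3\E X^2$ and $\E\varrho^4=5\E X^4$. The second line of Eq.~(\ref{Jclosed}) applies and reduces to $4d^2/\Gamma_0$, so that
\begin{equation}\label{small}
J=\frac{a^2}{18\pi^3\Omega^3}\Big[1+\frac{2(3+2\bar b^2)}{15}\frac{a^2}{\Omega^2}+O\Big(\frac{a^4}{\Omega^4}\Big)\Big]\;.
\end{equation}
For linear motion this is the Lamb-shift enhancement of Ref.~\cite{Sekatski}. Equation~(\ref{small}) shows that its leading coefficient is the same on all stationary worldlines, and that torsion helps only at the next order. The exponential suppression found in Ref.~\cite{WZY} is thus not a fundamental limit.

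\subsection{The acceleration parameter on the optimal worldline}

We now optimize over all shapes and all accelerations. For a symmetric random variable $Y$ with density $p$ away from the origin, define $G$ and $M$ as above and set
\begin{equation}
\Lambda(Y)=\sup_{\Omega>0}\frac{\Omega G^2}M=\sup_{\Omega,t>0}\ell[p]\;,\qquad
\ell[p]=\Omega\int_\Omega^\infty\big[2tx-t^2(x-\Omega)\big]p(x)\,dx\;.
\end{equation}
The supremum over $t$ is reached at $t=G/M$, and the ratio is taken to be zero if $M=0$. Since $\ell$ is linear in $p$, the functional $\Lambda$ is convex under mixtures. Our aim is to prove
\begin{equation}\label{key}
\Lambda(X)<C\,\E X^2\;,\qquad C=\max_{0\le x\le1}x(1-x)(1+2x)^2=\frac{9+6\sqrt3}{16}=1.2120\ldots\;,
\end{equation}
where the maximum is at $x_*=(1+\sqrt3)/4$.

We need two elementary estimates. First, for a ramp $p(x)=(z-x)_+$ with $z>\Omega$, one has $\Omega G^2/M=\Omega(z-\Omega)(z+2\Omega)^2/6$. Hence, for all $z$, $\Omega$ and $t$,
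\begin{equation}\label{ramp}
\ell[(z-x)_+]\le\frac C6\,z_+^4\;.
\end{equation}
Second, the integral $\int_1^\infty[2tx-t^2(x-1)]_+x^{-3}dx$ equals $2t-t^2/2$ for $t\le2$ and $2$ for $t\ge2$. Hence
\begin{equation}\label{cube}
\Lambda(Y)\le2\sup_{x>0}x^3p(x)\;.
\end{equation}

Conditioned on $N=n$ and on the Gaussian variances, $X$ takes the form
\begin{equation}
Y_n=\beta(T_1+\dots+T_n)+\sqrt v\,Z\;,\qquad\sigma^2:=\E Y_n^2=\frac{n\beta^2}6+v\;,
\end{equation}
with $Z$ a standard Gaussian. We bound $\Lambda(Y_n)$ for each $n$, leaving the critical case $n=1$ to the end.

\emph{The case $n=0$.} For a Gaussian, Eq.~(\ref{cube}) gives
\begin{equation}\label{n0}
\Lambda(Y_0)\le c_0\sigma^2\;,\qquad c_0=\frac{2\,(3/e)^{3/2}}{\sqrt{2\pi}}=0.92508\ldots\;.
\end{equation}

\emph{The case $n=2$.} The density of $T_1+T_2$ is $B=\frac23-x^2+\frac12x^3$ on $[0,1]$ and $B=\frac16(2-x)^3$ on $[1,2]$. On these intervals $B'+3xB$ equals $\frac32x^2(1-x)^2$ and $-\frac12(2-x)^2(1-x)^2$, respectively, so $Be^{3x^2/2}$ is largest at $x=1$. Evaluating there shows that $B$ is at most $1/c_0$ times the Gaussian density of the same variance. This domination survives scaling and convolution with a Gaussian. Equation~(\ref{cube}) therefore gives
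\begin{equation}\label{n2}
\Lambda(Y_2)\le\sigma^2\;.
\end{equation}

\emph{The case $n\ge3$.} Let $m(z)=\E e^{zY_n}=[\sinh(\beta z/2)/(\beta z/2)]^{2n}e^{vz^2/2}$ and $\mu=\sqrt3/\sigma$. Then $m(\mu)\le e^{\mu^2\sigma^2/2}=e^{3/2}$ and $x^3e^{-\mu x}\le3^{3/2}e^{-3}\sigma^3$. Fourier inversion along ${\rm Re}\,z=\mu$ and Eq.~(\ref{cube}) give, for any $n\ge1$,
\begin{equation}\label{tilt}
\Lambda(Y_n)\le\frac{c_0\sigma^3}{\sqrt{2\pi}}\int_{-\infty}^\infty\frac{|m(\mu+iy)|}{m(\mu)}\,dy\;.
\end{equation}
Put $u=\beta\mu/2$, $w=\beta y/2$ and
\begin{equation}
\kappa=\frac1{u^2}-\frac1{\sinh^2u}=2\sum_{k\ge1}\frac{\pi^2k^2-u^2}{(\pi^2k^2+u^2)^2}\;.
\end{equation}
From $1-3x\le(1-x)/(1+x)^2\le1$ for $x\ge0$, we get $\frac13-\frac{u^2}{15}\le\kappa\le\frac13$. Since $u^2\le9/(2n)$, this implies $3\kappa\ge\chi_n:=1-9/(10n)$. Next,
\begin{equation}
\Big|\frac{\sinh(u+iw)}{u+iw}\Big|^2=\frac{\sinh^2u+\sin^2w}{u^2+w^2}\le\frac{\sinh^2u}{u^2}\,\frac1{1+\kappa w^2}\;.
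\end{equation}
After clearing denominators, this inequality reads $(1+\kappa w^2)\sin^2w\le w^2$. It is immediate for $w^2\ge3/2$, and otherwise follows from $\sin^{-2}w\ge w^{-2}+\frac13$. Using also $e^{-vy^2/2}\le(1+vy^2/2n)^{-n}$, we see that the integrand of Eq.~(\ref{tilt}) is at most $(1+\chi_n\sigma^2y^2/2n)^{-n}$. Thus
\begin{equation}
\Lambda(Y_n)\le\frac{c_0\gamma_n}{\sqrt{\chi_n}}\,\sigma^2\;,\qquad\gamma_n=\sqrt{\frac n\pi}\int_{-\infty}^\infty\frac{dy}{(1+y^2)^n}\;.
\end{equation}
Here $\gamma_3=\frac38\sqrt{3\pi}$, $\gamma_4=\frac58\sqrt\pi$ and $\gamma_{n+1}/\gamma_n=(1+\frac1n)^{1/2}(1-\frac1{2n})<1$. Therefore
\begin{equation}\label{n3}
\Lambda(Y_3)\le1.274\,\sigma^2\;,\qquad\Lambda(Y_n)\le1.165\,\sigma^2\quad(n\ge4)\;.
\end{equation}

\emph{The case $n=1$.} We show that
\begin{equation}\label{n1}
\Lambda(Y_1)\le C\sigma^2+0.122\,v\;.
\end{equation}
Suppose first that $v\ge\beta^2/5$, so that $\sigma^2\le11v/6$. The integrand of Eq.~(\ref{tilt}) is at most $e^{-vy^2/2}$. Hence $\Lambda\le c_0\sqrt{11/6}\,\sigma^2\le1.253\,\sigma^2\le C\sigma^2+0.076\,v$.

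Suppose instead that $v<\beta^2/5$, and rescale so that $\beta=1$. For $v=0$, Eq.~(\ref{n1}) follows from Eq.~(\ref{ramp}). For $v>0$, the density of $Y_1$ is
\begin{equation}
p(x)=h(x-1)+h(x+1)-2h(x)\;,\qquad h(x)=\E(\sqrt v\,Z-x)_+\;.
\end{equation}
Fix $\Omega$, and let $t=G/M$ be the optimal value for $p$. If $\varphi$ denotes the density of $\sqrt v\,Z$, then
\begin{equation}
\frac{p(x)}{\varphi(x)}=\E\Big[e^{-T_1^2/2v}\cosh\frac{xT_1}v\Big]\;,\qquad
\frac{h(x)}{\varphi(x)}=\int_0^\infty y\,e^{-xy/v-y^2/2v}\,dy\;.
\end{equation}
The first ratio increases for $x>0$ and the second decreases, so $p/h$ increases. Now $G/M$ is the average of the decreasing function $x/(x-\Omega)$ with weight $(x-\Omega)_+p(x)$. Replacing $p$ by $h$ can thus only increase it, and so $\ell[h]=\Omega t\,(2G[h]-tM[h])\ge0$. We may drop the term $-2\ell[h]$ and apply Eq.~(\ref{ramp}) to the other two terms:
\begin{equation}
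\ell[p]\le\frac C6\,\E\big[(\sqrt v\,Z+1)_+^4+(\sqrt v\,Z-1)_+^4\big]=\frac C6\,\E(1+\sqrt v\,Z)^4=C\Big(\sigma^2+\frac{v^2}2\Big)\;.
\end{equation}
Since $Cv/2<C/10<0.122$, Eq.~(\ref{n1}) follows.

\emph{Summing the cases.} Given $N=n$, the mean of $v$ is $(n+1)\alpha^2/6$. The event $N=n$ therefore contributes
\begin{equation}
W_n=(1-r)r^n\,\frac{(n+1)\alpha^2+n\beta^2}6
\end{equation}
to $\E X^2=a^2/6$. The last term of Eq.~(\ref{n1}) contributes $0.122\times2rW_0$ to the mixture. Convexity and Eqs.~(\ref{n0}), (\ref{n2}), (\ref{n3}) and~(\ref{n1}) now give
\begin{align}\label{sum}
\Lambda(X)&\le(0.926+0.244)W_0+CW_1+W_2+1.274\,W_3+1.165\sum_{n\ge4}W_n\nonumber\\
&\le CW_1+1.17\Big(\frac{a^2}6-W_1\Big)\;,
\end{align}
where the second line uses $W_3\le\frac32W_2$. Because $W_2\ge rW_1$, and $W_1=0$ when $r=0$, we have $W_1<a^2/6$. This proves Eq.~(\ref{key}) except on the cusp, where it follows directly from Eq.~(\ref{n0}) and convexity.

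By Eq.~(\ref{rep}), the inequality~(\ref{key}) says that $g^2/\Gu<C/(12\pi\Omega)$, where $C/(12\pi)=0.0321\ldots$. The other entry of Eq.~(\ref{J}) at $y=0$ obeys a smaller bound, since Eq.~(\ref{crude}) gives
\begin{equation}
\frac{g^2+4d^2}{\Gd}\le\frac{2\pi}\Omega\Big(\frac1{16\pi^4}+\frac4{\pi^6}\Big)<\frac{0.0302}\Omega\;.
\end{equation}
Combining these estimates with Eqs.~(\ref{Fasy}) and~(\ref{J}), we arrive at the main result. \emph{On every stationary worldline, at every acceleration and for every strategy,}
\begin{equation}\label{main}
\boxed{\;\frac{F_Q(a)}\tau\le J<\frac{3+2\sqrt3}{64\pi\,\Omega}\;,\qquad F_Q^{\rm asy}(a)<\frac{3+2\sqrt3}{32\,\Omega^2}\;.\;}
\end{equation}
By Eq.~(\ref{Fground}), the second bound also holds at all times for an uncontrolled detector prepared in its ground state.

\emph{Neither constant can be lowered.} Consider circular orbits with a common torsion $b>\Omega$ and with $a\to0$. They have $\alpha=0$, $\beta\to b$ and $r=a^2/b^2$, and their angular frequency tends to $b$. The term $N=1$ in Eq.~(\ref{X}) determines $G$ and $M$ up to $O(r^2)$, so that $\Gu\to0$ and
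\begin{equation}
\frac{g^2}{\Gu}\to\frac{x(1-x)(1+2x)^2}{12\pi\Omega}\;,\qquad x=\frac\Omega b\;.
\end{equation}
Both bounds in Eq.~(\ref{main}) are therefore approached when
\begin{equation}
b=\frac\Omega{x_*}=2(\sqrt3-1)\,\Omega\;.
\end{equation}
On these orbits it suffices to count excitations, and neither entanglement nor the Lamb shift is needed. In contrast to Eq.~(\ref{small}), the QFI per unit time does not vanish as $a\to0$.

Conversely, Eq.~(\ref{sum}) shows that either bound can be approached only if $6W_1/a^2\to1$. This forces $r\to0$ and $\alpha/a\to0$, and hence $a/b\to0$ and $\nu/b\to0$ by Eq.~(\ref{D}). In this sense slow circular motion is the only optimizer.

\subsection{The weight parameter}

Finally, let the detector start in $\cos\frac\theta2|1\rangle+\sin\frac\theta2|0\rangle$ and evolve without control. Up to a rotation about the third axis, its Bloch vector transforms as
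\begin{equation}
(\omega_\perp,\omega_3)\mapsto(\sqrt\eta\,\omega_\perp,\;\eta\,\omega_3-\zeta)\;,\qquad\eta=e^{-\Sigma\tau}\;,\qquad\zeta=\Gamma_0\int_0^\tau e^{-\Sigma s}ds\;.
\end{equation}
Any map of this form with $0\le\zeta\le1-\eta$ is a generalized amplitude-damping channel. Consider a second worldline with $\Sigma'>\Sigma$. Its evolution is the first one followed by a map of the same form, with $\eta''=\eta'/\eta$ and
\begin{equation}
\zeta''=\Gamma_0\int_0^\tau e^{-\Sigma's}\big[1-e^{-(\Sigma'-\Sigma)(\tau-s)}\big]ds\in[0,1-\eta'']\;.
\end{equation}
A channel cannot increase the QFI. Thus, for all $\theta$ and $\tau$, the worldline with the smaller $\Gu$ has at least as large an $F_Q(\theta)$. The inequality is strict for $\theta=k\pi$ and $\tau>0$, where $F_Q(\theta)=e^{-\Sigma\tau}$.

At large $a/\Omega$, any two shapes with different $R_0$ are therefore ranked by $R_0$: torsion improves the estimation of $\theta$, hypertorsion degrades it, and linear motion is the worst.

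At small $a/\Omega$, linear motion is better than any other fixed shape. To see this, let $b>0$ and $S=X-A_0$, which is a random walk stopped at a geometric time. Restarting the walk when it first exceeds $x$ gives $\Pr(S>x+y)\ge\Pr(S>x)\Pr(S>y)$ for $x,y>0$. By Fekete's lemma, $-x^{-1}\ln\Pr(S>x)$ tends to a limit $\mu_0$, and $\E e^{\mu S}$ is finite for $0<\mu<\mu_0$. This expectation is a geometric series with ratio $r\,\E e^{\mu(A_1+\beta T_1)}$. At $\mu=2\pi/a$, the product formulas for $\sin$ and $\sinh$ show that the ratio is
\begin{equation}
r\Big[\frac{\pi\alpha/a}{\sin(\pi\alpha/a)}\Big]^2\Big[\frac{\sinh(\pi\beta/a)}{\pi\beta/a}\Big]^2\ge r\Big(\frac{a^2+\beta^2}{a^2-\alpha^2}\Big)^2=\frac1r>1\;.
\end{equation}
By continuity $\mu_0<2\pi/a$. Since $\Pr(X>x)\ge\frac12\Pr(S>x)$, the rate $\Gu$ exceeds the linear value $\Gamma_0/(e^{2\pi\Omega/a}-1)$ for all sufficiently large $\Omega/a$. The same holds on the cusp, where $\Gu\propto e^{-2\sqrt3\Omega/a}$.

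This proves the reversal reported in Ref.~\cite{WZY} between linear motion and the other trajectories, and extends it to the helices. A reversal is in fact unavoidable for any pair of worldlines. Equations~(\ref{moments}) and~(\ref{rep}) give the sum rule
\begin{equation}
\int_0^\infty\Gu\,d\Omega=\frac{a^2}{48\pi}\;.
\end{equation}
If one worldline is better than another at some gap, it must therefore be worse at some other gap, at the same acceleration.

\section{Conclusion}
\label{sec4}

We have optimized the estimation of acceleration jointly over stationary worldlines, accelerations and quantum strategies. For a detector of gap $\Omega$, the supremum of the QFI per unit proper time is $(3+2\sqrt3)\lambda^2/(64\pi\Omega)$, and the supremum of the equilibrium QFI is $(3+2\sqrt3)/(32\Omega^2)$. Both are approached by slow circular motion of angular frequency $2(\sqrt3-1)\Omega$. The reason is that all worldlines of a given acceleration share the same variance $\E X^2$, and a rarely occurring triangular component converts that variance into information most efficiently.

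Circular motion is not the best choice in every regime. When $a\gg\Omega$, linear motion gives the largest QFI per unit time, although it gives the smallest equilibrium QFI among fixed shapes. When $a\ll\Omega$ at fixed shape, the Lamb shift makes all worldlines equivalent to leading order.

These results concern local estimation at a known shape and fixed gap, within the weak-coupling master equation for a scalar field, with phases referred to a comoving clock. We have not determined the best worldline at each intermediate value of $a/\Omega$. That problem remains open, as do the extensions to unknown torsions and to electromagnetic coupling.

\begin{thebibliography}{99}
\bibitem{Giovannetti} V. Giovannetti, S. Lloyd, and L. Maccone, Nat. Photonics \textbf{5}, 222 (2011).
\bibitem{Braunstein} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. \textbf{72}, 3439 (1994).
\bibitem{Unruh} W. G. Unruh, Phys. Rev. D \textbf{14}, 870 (1976).
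\bibitem{DeWitt} B. S. DeWitt, in \textit{General Relativity: An Einstein Centenary Survey}, edited by S. W. Hawking and W. Israel (Cambridge University Press, 1979).
\bibitem{Aspachs} M. Aspachs, G. Adesso, and I. Fuentes, Phys. Rev. Lett. \textbf{105}, 151301 (2010).
\bibitem{Tian} Z. Tian, J. Wang, H. Fan, and J. Jing, Sci. Rep. \textbf{5}, 7946 (2015).
\bibitem{Zhao} Z. Zhao, S. Zhang, Q. Pan, and J. Jing, arXiv:2007.14794.
\bibitem{Letaw} J. R. Letaw, Phys. Rev. D \textbf{23}, 1709 (1981).
\bibitem{Good} M. Good, B. A. Ju\'arez-Aubry, D. Moustos, and M. Temirkhan, arXiv:2004.08225.
\bibitem{Abdolrahimi} S. Abdolrahimi, arXiv:1304.4237.
\bibitem{Biermann} S. Biermann \textit{et al.}, Phys. Rev. D \textbf{102}, 085006 (2020).
\bibitem{Parry} L. J. A. Parry and J. Louko, Phys. Rev. D \textbf{111}, 025012 (2025).
\bibitem{WZY} H. Wang, J. Zhang, and H. Yu, \textit{Quantum parameter estimation for detectors in constantly accelerated motion}, arXiv:2503.11016.
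\bibitem{Chang} S. Chang \textit{et al.}, arXiv:2601.02689.
\bibitem{Bachain} O. Bachain \textit{et al.}, arXiv:2603.07405.
\bibitem{Jin} Y. Jin, arXiv:2607.16701.
\bibitem{ZhouHuYu} Y. Zhou, J. Hu, and H. Yu, Phys. Rev. D \textbf{111}, L041702 (2025).
\bibitem{Peng} Y. Peng, J. Hu, and H. Yu, arXiv:2603.05945; arXiv:2606.21019.
\bibitem{Sekatski} P. Sekatski and M. Perarnau-Llobet, Quantum \textbf{6}, 869 (2022).
\bibitem{Benatti} F. Benatti and R. Floreanini, Phys. Rev. A \textbf{70}, 012112 (2004).
\bibitem{Audretsch} J. Audretsch, R. M\"uller, and M. Holzmann, Class. Quantum Grav. \textbf{12}, 2927 (1995).
\bibitem{Demkowicz} R. Demkowicz-Dobrza\'nski, J. Czajkowski, and P. Sekatski, Phys. Rev. X \textbf{7}, 041009 (2017).
\bibitem{ZZPJ} S. Zhou, M. Zhang, J. Preskill, and L. Jiang, Nat. Commun. \textbf{9}, 78 (2018).
\bibitem{ZhouJiang} S. Zhou and L. Jiang, PRX Quantum \textbf{2}, 010343 (2021).
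\bibitem{Santos} L. S. V. Santos and S. Nimmrichter, arXiv:2612.04655.
\bibitem{Gill} R. D. Gill and B. Y. Levit, Bernoulli \textbf{1}, 59 (1995).
\bibitem{Dharmadhikari} S. Dharmadhikari and K. Joag-Dev, \textit{Unimodality, Convexity, and Applications} (Academic Press, 1988).
\end{thebibliography}

\end{document}
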